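# Multiple addition beyond inductive freeness, and root posets of MAT-free arrangements

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cuntz and Mücksch asked whether arrangements built by the multiple addition theorems are always inductively free. For the theorem of Abe and Terao the answer is no: we construct infinitely many complex MAT2-free arrangements that are not inductively free. The obstruction comes from additive combinatorics, and the proof uses no computer. We also solve the three problems that close their paper. MAT-partitions correspond bijectively to a class of graded posets generalizing the classical root posets. Neither MAT-freeness nor MAT2-freeness passes to localizations. Raising the largest exponent of an arrangement need not raise the largest exponent of a localization.

## 1. Introduction

Terao conjectured that, over a fixed field, freeness of a hyperplane arrangement depends only on its intersection lattice. Tsujie [17] recently disproved this over $\mathbb F_{121}$. It remains open in characteristic zero.

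The classical combinatorial certificate of freeness is inductive freeness. Two others come from the Multiple Addition Theorem (MAT) of Abe, Barakat, Cuntz, Hoge and Terao [2] and its generalization (MAT2) by Abe and Terao [3]. Unlike the usual addition theorem, these need no freeness hypothesis on restrictions.

Cuntz and Mücksch [5] introduced the resulting classes of MAT-free and MAT2-free arrangements and asked the following.

* **Questions 1.3 and 1.4.** Is every MAT-free (MAT2-free) arrangement inductively free? Is it divisionally free in the sense of [1]?
* **Problem 6.1.** Can MAT-freeness be characterized by a partial order generalizing the root poset of a Weyl group?
* **Problem 6.2.** Are localizations of MAT-free (MAT2-free) arrangements again MAT-free (MAT2-free)?
* **Problem 6.3.** If adding a hyperplane raises the largest exponent, does it do so in every localization containing it?

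**Previous results.** Ideal subarrangements of Weyl arrangements are MAT-free [2]. They are inductively free by the computer-assisted work [4, 6]. All irreducible MAT2-free reflection arrangements are inductively free [5].

Tran and Tsujie [16] proved that a graphic arrangement is MAT-free exactly when its graph is strongly chordal. Such arrangements are therefore inductively free, and their localizations are MAT-free. Tran, Tran and Tsujie [15] solved Problem 6.1 for graphic arrangements.

Every MAT2-free arrangement has a filtration by free subarrangements, one hyperplane at a time [5]. Hoge and Röhrle [9] showed by computer that such a filtration does not imply inductive freeness. Their examples are not MAT2-free [5, §6].

**New results.**

**Theorem A.** *For every $N\ge18$ there is a complex arrangement of rank $9$ with $8N+33$ hyperplanes that is MAT2-free but not inductively free. Its exponents are*
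$$(1,\ N+1,\ N+1,\ N+3,\ N+3,\ N+4,\ N+4,\ N+8,\ N+8).$$

Root posets on an arbitrary arrangement are defined by four axioms in Section 5.

**Theorem B.** *Let $\mathcal A$ be an arrangement over an infinite field. Partitioning by height is a bijection from root posets on $\mathcal A$ to MAT-partitions of $\mathcal A$. Thus $\mathcal A$ is MAT-free if and only if it has a root poset. Every root poset has the following properties.*

1. *Each order ideal is MAT-free, with exponents dual to its height distribution.*
2. *The poset is a disjoint union of saturated chains starting in height one, whose cardinalities are the nonzero exponents of $\mathcal A$.*
3. *There are nonzero constants $c_{HH'}$, indexed by the covers $H\lessdot H'$, such that the rational forms*
$$\omega_H=\frac{d\alpha_H}{\alpha_H}\quad(H\text{ minimal}),\qquad \omega_{H'}=\frac1{\alpha_{H'}}\sum_{H\lessdot H'}c_{HH'}\,\omega_H$$
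*satisfy $D(\mathcal A)=\{\theta\in\operatorname{Der}S:\omega_H(\theta)\in S\text{ for all }H\in\mathcal A\}$.*

**Theorem C.** *There is a rational MAT-free arrangement of $15$ hyperplanes with a localization that is not MAT2-free. Its last hyperplane raises the largest exponent of the arrangement, but not that of this localization.*

Theorem A answers the MAT2 version of Question 1.3. Theorems B and C settle Problems 6.1–6.3. I do not settle the MAT version of Question 1.3, or Question 1.4. The construction for Theorem A uses three steps that are not MAT-steps.

The proof of Theorem A starts from a line arrangement with a line that must be removed early in any sequence of free deletions. Two further variables transfer this obstruction to a hyperplane added in the very first step. We then glue two copies along that hyperplane.

## 2. Preliminaries

Arrangements are finite sets of linear hyperplanes $H=\ker\alpha_H$ in a vector space $V$ over an infinite field. Finite fields need a small change in the definitions; see [10]. Put $S=\operatorname{Sym}V^*$.

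A derivation $\theta$ is *tangent* to $H$ if $\alpha_H$ divides $\theta(\alpha_H)$. The module $D(\mathcal A)$ consists of the derivations tangent to all members of $\mathcal A$. The localization $\mathcal A_X$ consists of the members containing $X$, and $\mathcal A^H$ denotes the restriction to $H$.

For $H\notin\mathcal B$ put
$$\beta(\mathcal B,H)=|\mathcal B|-|(\mathcal B\cup H)^H|=\sum_{Y\in(\mathcal B\cup H)^H}\bigl(|\mathcal B_Y|-1\bigr).$$

We use three standard facts from [12].

**(F1)** (Proposition 4.41.) For each $Y\in(\mathcal B\cup H)^H$, take the defining forms of all but one member of $\mathcal B_Y$. Let $b_H$ be the product of all these forms, of degree $\beta(\mathcal B,H)$. Then $\theta(\alpha_H)\in(\alpha_H,b_H)$ for all $\theta\in D(\mathcal B)$. In particular, elements of $D(\mathcal B)$ of degree less than $\beta(\mathcal B,H)$ are tangent to $H$.

**(F2)** (Theorem 4.46.) Suppose $\mathcal B$ and $\mathcal B\cup H$ are free. Then $D(\mathcal B)$ has a homogeneous basis $\theta_1,\dots,\theta_\ell$ such that $\alpha_H\theta_1,\theta_2,\dots,\theta_\ell$ is a basis of $D(\mathcal B\cup H)$. Here $\deg\theta_1=\beta(\mathcal B,H)$, and $\theta_1$ is not tangent to $H$.

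**(F3)** (Theorems 4.37 and 4.137.) Localizations of a free arrangement $\mathcal A$ are free. Its exponents are the roots of its characteristic polynomial. They sum to $|\mathcal A|$, and exactly $\operatorname{rk}\mathcal A$ of them are nonzero.

An arrangement $\mathcal A$ is *inductively free* if it is empty, or if for some $H\in\mathcal A$ both $\mathcal A\setminus H$ and $\mathcal A^H$ are inductively free and $\exp\mathcal A^H\subseteq\exp(\mathcal A\setminus H)$. Such arrangements are free.

A set $\Theta$ of $q\geq1$ hyperplanes is *transversal* to $\mathcal B$ if $\bigcap\Theta$ has codimension $q$ and lies in no member of $\mathcal B$. Suppose this holds and $\mathcal B$ is free. Adding $\Theta$ is:

* an *MAT-step* if every $\beta(\mathcal B,H)$, $H\in\Theta$, equals the largest exponent of $\mathcal B$;
* an *MAT2-step* if these numbers form the multiset of the $q$ largest exponents of $\mathcal B$, and $q<\operatorname{rk}\mathcal B$ unless $\mathcal B$ is empty.

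**Multiple Addition Theorems** [2, 3]. *After either kind of step, $\mathcal B\cup\Theta$ is free. Its exponents arise by adding one to the $q$ largest exponents of $\mathcal B$. In an MAT-step, $q$ is at most the multiplicity of the largest exponent.*

An arrangement is *MAT-free*, respectively *MAT2-free*, if it is built from the empty arrangement by such steps. The successive sets $\pi_1,\pi_2,\dots$ in a sequence of MAT-steps form an *MAT-partition*. Write $\mathcal A_k=\pi_1\cup\dots\cup\pi_k$. An ordered partition is an MAT-partition exactly when, for each $k$, the block $\pi_{k+1}$ is transversal to $\mathcal A_k$ and $\beta(\mathcal A_k,H)=k$ for all $H\in\pi_{k+1}$ [5, Lemma 3.8].

## 3. Parallel connections

**Definition 3.1.** A pair $(\mathcal A,H_0)$ with $H_0\in\mathcal A$ is *anchored* if $\mathcal A$ is free and one of the following holds:

* $\mathcal A=\{H_0\}$;
* for some $H\in\mathcal A\setminus H_0$, both $(\mathcal A\setminus H,H_0)$ and $(\mathcal A^H,H_0\cap H)$ are anchored.

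This is inductive freeness with the added rule that $H_0$ and its restrictions are never deleted.

For $i=1,2$, let $\mathcal B_i$ be an arrangement in $V_i$ with a distinguished member $\ker\alpha_i$. Their *parallel connection* $P(\mathcal B_1,\mathcal B_2)$ consists of the pullbacks of both arrangements to
$$\{(v_1,v_2)\in V_1\oplus V_2:\alpha_1(v_1)=\alpha_2(v_2)\}.$$
The distinguished members have the same pullback, and we call all three $H_0$.

Up to an empty factor, each $\mathcal B_i$ is a localization of the connection. For $H\in\mathcal B_1\setminus H_0$,
$$P(\mathcal B_1,\mathcal B_2)\setminus H=P(\mathcal B_1\setminus H,\mathcal B_2),\qquad P(\mathcal B_1,\mathcal B_2)^H=P(\mathcal B_1^H,\mathcal B_2).\tag{1}$$

**Lemma 3.2.** *If $\mathcal P=P(\mathcal B_1,\mathcal B_2)$ is inductively free, then $(\mathcal B_1,H_0)$ or $(\mathcal B_2,H_0)$ is anchored.*

*Proof.* Induct on $|\mathcal P|$. Both $\mathcal B_i$ are free by (F3). Choose $H$ with $\mathcal P\setminus H$ and $\mathcal P^H$ inductively free.

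Suppose $H\ne H_0$, say $H\in\mathcal B_1$. If $(\mathcal B_2,H_0)$ is not anchored, then (1) and induction show that $(\mathcal B_1\setminus H,H_0)$ and $(\mathcal B_1^H,H_0\cap H)$ are. Hence $(\mathcal B_1,H_0)$ is anchored.

Now suppose $H=H_0$. Assume each $\mathcal B_i$ has a codimension-two flat lying in $H_0$ and in exactly $m_i\ge2$ further members. These $m_1+m_2+1$ hyperplanes form a rank-three localization of $\mathcal P$. It is the cone over an $m_1\times m_2$ grid, with nonzero exponents $(1,m_1,m_2)$. Deleting $H_0$ leaves a free arrangement, and the corresponding value of $\beta$ is $m_1+m_2-2$. By (F2), $m_1+m_2-1\in\{1,m_1,m_2\}$, which is impossible.

So we may assume $\beta(\mathcal B_1\setminus H_0,H_0)=0$. Since $\mathcal B_1\setminus H_0$ is free, (F2) and (F3) show that deleting $H_0$ lowers the rank. Thus $\mathcal B_1=\mathcal C\times\{H_0\}$ and $\mathcal P=\mathcal C\times\mathcal B_2$ for some $\mathcal C$. Factors of inductively free products are inductively free [8, Proposition 2.10]. An induction for $\mathcal C$ then shows that $(\mathcal B_1,H_0)$ is anchored. ∎

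**Lemma 3.3.** *Suppose an arrangement $\mathcal M$ in dimension $\ell$ is built by MAT2-steps, the first of which adds $\ell$ hyperplanes including $H_0$. Then $P(\mathcal M,\mathcal M)$ is MAT2-free. If $\exp\mathcal M=(1,d_2,\dots,d_\ell)$, its exponents are $(1,d_2,d_2,\dots,d_\ell,d_\ell)$.*

*Proof.* Perform each step in both copies at once. The first step adds $2\ell-1$ independent hyperplanes.

Consider a later step adding $\Theta$, and put $X=\bigcap\Theta$. Since $X\not\subseteq H_0$, the intersection of both copies of $\Theta$ has codimension $2|\Theta|$ and surjects onto each copy of $X$. This gives transversality.

By (1), the values of $\beta$ are the same as in one copy. By induction they are the $2|\Theta|$ largest exponents of the connection, and $2|\Theta|<2\ell-1$. ∎

It remains to construct such an $\mathcal M$ for which $(\mathcal M,H_0)$ is not anchored.

## 4. Proof of Theorem A

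Fix $N\ge18$ and a primitive $N$-th root of unity $\zeta\in\mathbb C$. We write $[a,b]$ for an interval of integers or its image modulo $N$.

### 4.1. Triangular arrangements

We use subarrangements of the reflection arrangement of $G(N,1,3)$, viewed as line arrangements. They are among the triangular arrangements studied by Marchesi and Vallès [11].

With indices modulo $3$, let $\langle i,a\rangle$ be the line $x_i=\zeta^ax_{i+1}$. We say it belongs to *pencil $i$*. The lines $\langle1,a_1\rangle,\langle2,a_2\rangle,\langle3,a_3\rangle$ are concurrent exactly when $a_1+a_2+a_3\equiv0\pmod N$.

For $E_1,E_2,E_3\subseteq\mathbb Z/N$, let $\mathcal T=\mathcal T(E_1,E_2,E_3)$ consist of the three coordinate lines and all $\langle i,a\rangle$ with $a\in E_i$. Put $e_i=|E_i|$ and $s=e_1+e_2+e_3$. For $a\notin E_i$,
$$\beta(\mathcal T,\langle i,a\rangle)=e_i+1+\#\{(b,c)\in E_{i+1}\times E_{i+2}:a+b+c=0\}.\tag{2}$$

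Let $\tau$ be the number of zero-sum triples in $E_1\times E_2\times E_3$. By (2) and deletion–restriction, $\chi(\mathcal T,t)=(t-1)\chi_0(t)$, where
$$\chi_0(t)=(t-1)^2-s(t-1)+e_1e_2+e_2e_3+e_3e_1-\tau.$$
Inclusion–exclusion gives
$$\chi_0(N+1)=\#\{(a_1,a_2,a_3)\in(\mathbb Z/N)^3:\ a_1+a_2+a_3=0,\ a_i\notin E_i\text{ for all }i\}.\tag{3}$$
This is an instance of Zaslavsky's gain-graph colouring [18].

Call $\mathcal T$ *covering* if the set in (3) is empty. In that case
$$\chi_0(t)=(t-N-1)\bigl(t-(s+1-N)\bigr).$$
Adding a line $H=\langle i,a\rangle$ preserves the covering property. Comparing the two characteristic polynomials shows that $H$ has $N+2$ intersection points. Hence
$$\beta(\mathcal T,H)=s+1-N\qquad\text{if $\mathcal T$ is covering.}\tag{4}$$

### 4.2. Arrangements of differences

Let $X=(X_1,X_2,X_3)$ be nonempty integer intervals $X_i=[m_i,M_i]$ of total size $t\le N$. Define
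$$U(X)=\{0\}\cup\{\zeta^ax_i:1\le i\le3,\ a\in X_i\},$$
$$\Delta(X)=\mathcal T(X_2-X_1,\ X_3-X_2,\ X_1-X_3).$$
Thus $U(X)$ is a set of $t+1$ linear forms, and $\Delta(X)$ consists of the kernels of their nonzero differences.

In pencil $i$, the *upper line* of $X$ is $\langle i,M_{i+1}-m_i+1\rangle$ and the *lower line* is $\langle i,m_{i+1}-M_i-1\rangle$.

**Lemma 4.1.** *Let $H^+$ be an upper line. Any two distinct lower lines form a set transversal to $\Delta(X)\cup H^+$, and each has $\beta=t$ with respect to that arrangement. The same holds with "upper" and "lower" exchanged.*

*Proof.* The three difference intervals have maxima summing to $t-3$ and minima summing to $3-t$. After the three additions, each interval has at most $t$ elements, and all triple sums lie strictly between $-N$ and $N$. So we may compute in $\mathbb Z$.

Consider the lower line in pencil $1$, with $a=m_2-M_1-1$. We have $-a-b\in X_1-X_3$ exactly when
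$$m_3-m_2+1\le b\le M_3-m_2+|X_1|.\tag{5}$$
Exactly $|X_3|-1$ elements $b\in X_3-X_2$ satisfy (5). By (2), this line has $\beta=t-1$ with respect to $\Delta(X)$.

Adding $H^+$ raises this number by one. In pencil $1$, it raises $e_1$. In pencil $2$, its index $M_3-m_2+1$ satisfies (5). In pencil $3$, it forms a zero-sum triple with $a$ and $b=m_3-m_2$.

The lower lines of pencils $1$ and $2$ meet off the coordinate lines. A line of pencil $3$ through their intersection would have index
$$M_1-m_3+|X_2|+1.$$
This exceeds even the index of the upper line, which proves transversality.

The other cases follow by permuting the indices cyclically and by negating all intervals. ∎

**Lemma 4.2.** *Let $H$ be an upper or lower line of $X$. There are a chain*
$$\mathcal K_1\subset\dots\subset\mathcal K_t=\Delta(X)\cup H$$
*and an ordering $p_1=0,p_2,\dots,p_{t+1}$ of $U(X)$ such that:*

* *$\mathcal K_1$ consists of the coordinate lines;*
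* *each inclusion is an MAT-step adding two lines, so $\exp\mathcal K_k=(1,k,k)$;*
* *$\ker(p_i-p_j)\in\mathcal K_k$ whenever $i<j\le k+1$.*

*Proof.* For $t=3$, rescale and cyclically permute the coordinates so that all $X_i=\{0\}$ and $H=\langle1,\pm1\rangle$. First add $\langle1,0\rangle,\langle2,0\rangle$, and then $\langle3,0\rangle,H$. Both pairs are transversal, and (2) gives the required values of $\beta$. Use the ordering $0,x_1,x_2,x_3$.

Let $t>3$. By symmetry, suppose $H$ is the lower line in pencil $j$. Choose $i$ with $|X_i|\ge2$.

Removing the maximum of $X_i$ removes the top index of pencil $i-1$ and the bottom index of pencil $i$. Removing its minimum removes the top index of pencil $i$ and the bottom index of pencil $i-1$. Choose an option whose removed bottom index is not in pencil $j$, and call the result $X'$. Then
$$\Delta(X)\cup H=\Delta(X')\cup\{H^+,H^-,H\},$$
where $H^+$ is an upper line of $X'$, and $H^-,H$ are distinct lower lines of $X'$.

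Apply induction to $(X',H^+)$, and then Lemma 4.1. Put the removed form last in the ordering. ∎

### 4.3. The arrangement $\mathcal M$

Let $\mathcal T$ be a line arrangement. Let $W\subseteq U$ be finite sets of linear forms in $x_1,x_2,x_3$ such that all nonzero differences of elements of $U$ define members of $\mathcal T$. In $\mathbb C^5$, with further coordinates $u,v$, put
$$\mathcal M(\mathcal T,U,W)=\mathcal T\cup\{u=p:p\in U\}\cup\{v=q:q\in W\}\cup\{u=v\}.$$

**Lemma 4.3.** *Let $\Theta$ be a set of lines transversal to $\mathcal T$. Let $p\notin U$ be a form with $\ker(p-p')\in\mathcal T$ for all $p'\in U$, and let $q\in U\setminus W$. Then $\Theta$, together with either, both or neither of the hyperplanes $u=p$ and $v=q$, is transversal to $\mathcal B=\mathcal M(\mathcal T,U,W)$. Moreover,*
$$\beta(\mathcal B,H)=\beta(\mathcal T,H)\ \ (H\in\Theta),\qquad \beta(\mathcal B,u=p)=|U|,\qquad\beta(\mathcal B,v=q)=|W|+1.$$
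*The form $p$, respectively $q$, is needed only when its hyperplane is added.*

*Proof.* The new forms are independent. After the substitutions $u=p$ and/or $v=q$, each old form either still involves a free variable among $u,v$, or defines a member of $\mathcal T$. This proves transversality.

On $H\in\Theta$, the members of $\mathcal B$ involving $u$ or $v$ produce no coincidences, because $H\notin\mathcal T$. On $u=p$, each $u=p'$ coincides with a member of $\mathcal T$. On $v=q$, each $v=q'$ coincides with a member of $\mathcal T$, and $u=v$ coincides with $u=q$. In the last two cases the remaining members stay distinct. ∎

Now take
$$X_1=[2,N-6],\qquad X_2=[-4,-2],\qquad X_3=[-5,-2].$$
Their total size is $N$, and
$$\Delta(X)=\mathcal T([2-N,-4],\ [-3,2],\ [4,N-1]).$$
Apply Lemma 4.2 with the upper line $\langle1,-3\rangle$. By Lemma 4.1, the chain extends by one more MAT-step to
$$\mathcal K_{N+1}=\mathcal K_N\cup\{\langle2,-4\rangle,\langle3,3\rangle\}.$$
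This arrangement has exponents $(1,N+1,N+1)$, so it is covering by (3).

Consider the arrangements
$$\mathcal M\bigl(\mathcal K_k,\{p_1,\dots,p_k\},\{p_1,\dots,p_{k-1}\}\bigr),\qquad 1\le k\le N+1.$$
The first consists of five independent hyperplanes, including $H_0=\{u=v\}$. By Lemma 4.3, each later one is obtained by an MAT-step adding four hyperplanes. The last has exponents $(1,N+1,N+1,N+1,N+1)$.

Next add, one at a time,
$$\langle1,-2\rangle,\qquad\langle2,-5\rangle,\qquad\langle3,2\rangle,\qquad L:=\langle1,0\rangle=\{x_1=x_2\}.$$
By (4) and Lemma 4.3 these are MAT-steps. They lead to exponents $(1,N+1,N+1,N+1,N+5)$.

The three index sets are now $[2-N,-2]\cup\{0\}$, $[-5,2]$ and $[2,N-1]$. These are exactly the cyclic differences of $X_1\cup\{0\}$, $X_2\cup\{0\}$ and $X_3$. So all nonzero differences of
$$U:=U(X)\cup\{x_1,x_2\}$$
define lines already present. By (4) and Lemma 4.3, we can finish with three MAT2-steps.

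| Hyperplanes added | Values of $\beta$ | Resulting exponents |
|---|---|---|
| $\langle2,3\rangle,\ u=x_1,\ v=p_{N+1}$ | $N+5,\ N+1,\ N+1$ | $(1,N+1,N+2,N+2,N+6)$ |
| $\langle2,4\rangle,\ u=x_2,\ v=x_1$ | $N+6,\ N+2,\ N+2$ | $(1,N+1,N+3,N+3,N+7)$ |
| $\langle2,5\rangle,\ v=x_2$ | $N+7,\ N+3$ | $(1,N+1,N+3,N+4,N+8)$ |

The result is the MAT2-free arrangement
$$\mathcal M=\mathcal M(\mathcal K,U,U),\qquad \mathcal K=\mathcal T\bigl((\mathbb Z/N)\setminus\{\pm1\},\ [-5,5],\ (\mathbb Z/N)\setminus\{0,1\}\bigr).$$
It has $4N+17$ hyperplanes and is symmetric in $u$ and $v$.

### 4.4. The obstruction

Call $\mathcal T=\mathcal T(E_1,E_2,E_3)\subseteq\mathcal K$ *large* if it is covering, contains $L$, and has $s\ge2N$. Every arrangement between a large one and $\mathcal K$ is large.

For any covering $\mathcal T\subseteq\mathcal K$, let $Y\supseteq\{\pm1\}$ and $Z\supseteq\{0,1\}$ be the complements of $E_1$ and $E_3$. The covering property says that
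$$-(Y+Z)\subseteq E_2\subseteq[-5,5].\tag{6}$$
Consequently,
$$Y\subseteq[-5,4],\qquad Z\subseteq[-4,4].\tag{7}$$

**Lemma 4.4.** *Suppose $\mathcal T$ is large and free, $H\in\mathcal T\setminus L$, and $\mathcal T\setminus H$ is free. Then $\mathcal T\setminus H$ is large.*

*Proof.* The exponents of $\mathcal T$ are $(1,N+1,f)$, where $f=s+1-N\ge N+1$. By (F2), $|\mathcal T^H|$ is the sum of two of them, so it is at least $N+2$. The restriction to a coordinate line has $e_i+2\le N$ members for some $i$. Thus $H$ is not a coordinate line.

The exponents of $\mathcal T\setminus H$ are therefore $(1,N+1,f-1)$ or $(1,N,f)$. In the second case, nonnegativity in (3) forces $f=N+1$. In both cases $N+1$ is an exponent, so $\mathcal T\setminus H$ is covering.

Suppose it is not large. Then it has exactly $2N-1$ non-coordinate lines. Now let $E_2,Y,Z$ refer to $\mathcal T\setminus H$. By (6),
$$|Y+Z|\le|E_2|=2N-1-(N-|Y|)-(N-|Z|)=|Y|+|Z|-1.$$
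Regard $Y,Z$ as sets of integers using (7). Their sum lies in $[-9,8]$, which injects into $\mathbb Z/N$. So the same inequality holds in $\mathbb Z$.

Finite integer sets of size at least two that satisfy this inequality are arithmetic progressions with the same difference [14, Lemma 5.3 and Proposition 5.8]. Since $0,1\in Z$, this difference is one. Since $\pm1\in Y$, it follows that $0\in Y$. This contradicts $L\in\mathcal T\setminus H$. ∎

Let $\mathcal M^\circ=\mathcal K\cup\{u=p:p\in U\}$, an arrangement in $\mathbb C^4$. For a subarrangement $\mathcal B$ of $\mathcal M$ or $\mathcal M^\circ$, put $\mathcal B^\flat=\mathcal B\cap\mathcal K$. This is the localization at $x_1=x_2=x_3=0$, so it is free whenever $\mathcal B$ is.

**Lemma 4.5.** *If $\mathcal B^\flat$ is large and $\mathcal B$ contains $u=x_1$ and $u=x_2$, then $\mathcal B\setminus L$ is not free.*

*Proof.* Let $E_i,Y,Z$ refer to $\mathcal B^\flat$. Choose the least integer $b\ge1$ with $-b\notin Z$. By (7), $b\le5$. Since $-1\in Y$ and $1-b\in Z$, equation (6) gives $b\in E_2$. Also $-b\in E_3$.

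Localize $\mathcal B\setminus L$ at
$$u=x_1=x_2=\zeta^bx_3.$$
The hyperplane $u=\zeta^bx_3$ is absent, because $b\notin X_3$ modulo $N$. So the localization consists of exactly
$$u=x_1,\qquad u=x_2,\qquad\langle2,b\rangle,\qquad\langle3,-b\rangle.$$
These four hyperplanes have rank three, and any three are independent. The characteristic polynomial has the factor $t^2-3t+3$, so the localization is not free. ∎

**Proposition 4.6.** *The pair $(\mathcal M,H_0)$ is not anchored.*

*Proof.* We prove three statements in turn.

**(a)** *If $\mathcal T$ is large, then $(\mathcal T,L)$ is not anchored.*

By Lemma 4.4, a sequence of free deletions that keeps $L$ stays large. It can never reach $\{L\}$.

**(b)** *Suppose $\mathcal B\subseteq\mathcal M^\circ$ contains $u=x_1$ and $u=x_2$, and $\mathcal B^\flat$ is large. Then $(\mathcal B,u=x_j)$ is not anchored for $j=1,2$.*

Take a smallest counterexample, and let $H$ be as in Definition 3.1. By Lemma 4.5, $H\ne L$. Unless $H$ is $u=x_{3-j}$, Lemma 4.4 shows that $\mathcal B\setminus H$ is a smaller counterexample.

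So $H$ is $u=x_{3-j}$. In the coordinates $x_1,x_2,x_3$ we have
$$\mathcal B^\flat\subseteq\mathcal B^H\subseteq\mathcal K,$$
because differences of elements of $U$ define members of $\mathcal K$. Thus $\mathcal B^H$ is large. The hyperplane $u=x_j$ restricts to $L$, contradicting (a).

**(c)** *Suppose $\mathcal B\subseteq\mathcal M$ contains $H_0$ and the four hyperplanes $u=x_j$, $v=x_j$ $(j=1,2)$, and $\mathcal B^\flat$ is large. Then $(\mathcal B,H_0)$ is not anchored.*

Take a smallest counterexample, and let $H$ be as in Definition 3.1. As in (b), Lemmas 4.4 and 4.5 force $H$ to be one of the four listed hyperplanes. By symmetry, suppose it is $v=x_j$.

Then $\mathcal B^H\subseteq\mathcal M^\circ$ contains $u=x_1$, $u=x_2$ and $\mathcal B^\flat$. The hyperplane $H_0$ restricts to $u=x_j$. This contradicts (b).

Finally, apply (c) to $\mathcal B=\mathcal M$. ∎

*Proof of Theorem A.* Form $P(\mathcal M,\mathcal M)$ along $H_0$. It has rank $9$ and $8N+33$ hyperplanes. By Lemma 3.3 it is MAT2-free with the stated exponents. By Lemma 3.2 and Proposition 4.6 it is not inductively free. ∎

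**Corollary 4.7.** *Inductive freeness is not preserved by parallel connection.*

*Proof.* The arrangement $\mathcal K$ is MAT-free, so it has a free filtration. Since it has rank three, it is inductively free. By Lemma 3.2 and statement (a) above, the connection of two copies along $L$ is not. ∎

## 5. Root posets

**Definition 5.1.** A *root poset* on $\mathcal A$ is a partial order satisfying the following axioms.

**(R1)** There is a function $\operatorname{ht}$ that equals one on minimal elements and increases by one along covers.

**(R2)** For each codimension-two flat $Y$ with $m=|\mathcal A_Y|\ge3$, the members of $\mathcal A_Y$ can be numbered so that
$$H_1,H_2<H_3<\dots<H_m.$$
These relations generate the order. Put $\delta_Y(H_i)=\max(i-2,0)$.

**(R3)** We have $\operatorname{ht}H=1+\sum_Y\delta_Y(H)$, summed over the flats in (R2) that lie in $H$.

**(R4)** Every antichain $\Theta$ is linearly independent, and $\bigcap\Theta$ lies in no hyperplane strictly below a member of $\Theta$.

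Axiom (R3) is modelled on the local–global formula for heights in [2] and on the edge labellings of [16]. Axiom (R4) is an analogue of Sommers' theorem that antichains of positive roots are conjugate to sets of simple roots [13].

*Proof of Theorem B.* Start with a root poset, and let $\pi_k$ be the set of elements of height $k$.

Each $\pi_{k+1}$ is an antichain. An element of $\mathcal A_k$ either lies below one of its members or extends it to a larger antichain. In both cases, (R4) shows that the element does not contain $\bigcap\pi_{k+1}$. Hence $\pi_{k+1}$ is transversal to $\mathcal A_k$.

By (R2) and (R3), $\beta(\mathcal A_k,H)=\sum_Y\delta_Y(H)=k$ for $H\in\pi_{k+1}$. So $\pi$ is an MAT-partition. By (R2), it determines the order.

Conversely, let $\pi$ be an MAT-partition, and put $\operatorname{ht}H=k$ for $H\in\pi_k$. Let $Y$ have codimension two. By transversality, if two members of $\mathcal A_Y$ have equal height, all the others are strictly higher. We can therefore number $\mathcal A_Y$ so that
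$$\operatorname{ht}H_1\le\operatorname{ht}H_2<\operatorname{ht}H_3<\cdots.$$
Define the order by (R2). Then (R3) holds, and the minimal elements are those of height one.

If $I$ and $I\cup H$ are order ideals with $H\notin I$, then
$$\beta(I,H)=\operatorname{ht}H-1.\tag{8}$$
Indeed, suppose $H=H_i$ in a flat $Y$. If $i\ge3$, then $I_Y=\{H_1,\dots,H_{i-1}\}$. If $i\le2$, then $|I_Y|\le1$.

*Ideals are MAT-free.* Let $I$ be an ideal and put $I_k=I\cap\mathcal A_k$. Suppose inductively that $I_k$ is MAT-free with exponents at most $k$.

Let $H\in I\cap\pi_{k+1}$. Some element of $D(I_k)$ is not tangent to $H$: multiply a suitable constant derivation by the defining polynomial of $I_k$. By (8) and (F1), the largest exponent of $I_k$ must therefore be $k$. Transversality passes to subsets, so adding $I\cap\pi_{k+1}$ is an MAT-step. This proves property 1.

*Axiom (R1).* Let $H\lessdot H'$, with heights $j$ and $k+1$, and put $J=\{G:G<H'\}$. Both $J$ and $J\setminus H$ are ideals, hence free. By (F2) and (8), there is $\theta\in D(J\setminus H)$ of degree $j-1$ that is not tangent to $H$.

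A cover is one of the generating relations in (R2). So $H\cap H'$ lies in a member of $J\setminus H$. Consequently,
$$\beta(J\setminus H,H')=k-1,\qquad\beta\bigl((J\setminus H)\cup H',H\bigr)=j.$$
If $j<k$, the first equality and (F1) make $\theta$ tangent to $H'$. The second then makes it tangent to $H$, a contradiction. Thus $j=k$.

*Axiom (R4).* Let $I$ be the ideal generated by an antichain $\Theta$, and put $X=\bigcap\Theta$. Regard $\mathcal C=I_X$ as an arrangement in $V/X$, which has dimension $r\le|\Theta|$. The arrangements $\mathcal C$, $\mathcal C\setminus\Theta$ and $\mathcal C\setminus H$, for $H\in\Theta$, are localizations of ideals. They are therefore free.

By (R2), the intersection of two members of $\Theta$ lies in no third member of $I$. So (F1) gives the same polynomial $b_H$ for $\mathcal C\setminus H$ as for $\mathcal C\setminus\Theta$.

Put $D=D(\mathcal C\setminus\Theta)$. For $\theta\in D$, let $\lambda_H(\theta)$ be the value at the origin of the polynomial $\theta(\alpha_H)/b_H$ on $H$. This defines a linear functional on the $r$-dimensional space $D/\mathfrak mD$, where $\mathfrak m$ is the ideal of the origin.

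By (F2), there is $\theta_H\in D(\mathcal C\setminus H)$ with $\lambda_H(\theta_H)\ne0$. All the other $\lambda_{H'}$ vanish on it. So the $|\Theta|$ functionals are independent. It follows that $r=|\Theta|$ and that their common kernel is zero.

The Euler derivation $\theta_E$ is killed by every $\lambda_H$, so $\theta_E\in\mathfrak mD$. It is therefore a combination, with linear coefficients, of constant derivations in $D$. If some $G\in\mathcal C\setminus\Theta$ existed, these would all annihilate $\alpha_G$, whereas $\theta_E(\alpha_G)=\alpha_G$. Hence $\mathcal C=\Theta$. This proves (R4) and completes the bijection.

*Property 2.* Let $\emptyset\ne\Theta\subseteq\pi_{k+1}$ with $k\ge1$. Apply the multiplicity bound of the Multiple Addition Theorem to the ideal generated by $\Theta$. It shows that at least $|\Theta|$ elements of $\pi_k$ lie below members of $\Theta$. Hall's theorem now gives a matching of $\pi_{k+1}$ into $\pi_k$ along covers. Joining these matchings gives the required chains.

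*Property 3.* We prove the asserted description for $\mathcal A_k$ by induction on $k$, together with the following statement.

> The module $D(\mathcal A_k)$ has a homogeneous basis consisting of elements of degree less than $k$ and elements $\alpha_H\xi_H$ of degree $k$, for $H\in\pi_k$. Here $\xi_H\in D(\mathcal A_k\setminus H)$, and $\omega_H$ is the coordinate function of $\alpha_H\xi_H$.

This is clear for $k=1$. For $H'\in\pi_{k+1}$, (F1) gives constants $c_{HH'}$ with
$$\alpha_H\xi_H(\alpha_{H'})\equiv c_{HH'}b_{H'}\pmod{\alpha_{H'}}.$$
The basis elements of lower degree are tangent to $H'$. So $\theta\in D(\mathcal A_k)$ is tangent to $H'$ exactly when $\alpha_{H'}$ divides $\sum_Hc_{HH'}\omega_H(\theta)$.

Applying (F2) to each $\mathcal A_{k+1}\setminus H'$ shows that the vectors $(c_{HH'})_H$ are independent. After a constant change of basis, the sums $\sum_Hc_{HH'}\omega_H$ are therefore coordinate functions of basis elements $\xi_{H'}$. Multiplying these elements by $\alpha_{H'}$ gives the next basis.

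It remains to determine which constants vanish. If $H\not<H'$, then (8) gives $\beta(\mathcal A_k\setminus H,H')=k$. Hence $\xi_H$ is tangent to $H'$ and $c_{HH'}=0$.

If $H<H'$ and $c_{HH'}=0$, then $\xi_H$ is again tangent to $H'$. Since $\beta((\mathcal A_k\setminus H)\cup H',H)=k$, it is also tangent to $H$. This is impossible because $\alpha_H\xi_H$ belongs to a basis of $D(\mathcal A_k)$. ∎

**Remark 5.2.** For a Weyl arrangement with its height partition [2], this is the classical root poset. The relations in (R2) hold in the root poset of each rank-two subsystem. Conversely, a classical cover $\gamma<\gamma+\alpha$ is a relation in the flat defined by $\gamma$ and $\alpha$. In this case, property 3 is a counterpart of the uniform bases of Enokizono, Horiguchi, Nagaoka and Tsuchiya [7].

## 6. Proof of Theorem C

In $\mathbb Q^6$, with coordinates $a,b,c,d,e,f$, consider the following blocks of linear forms:
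$$\begin{aligned}
\pi_1&=\{a,\ b,\ c,\ d,\ e,\ f\},\\
\pi_2&=\{a+b,\ b+c,\ b+d,\ b+e,\ c+f\},\\
\pi_3&=\{a+b+c,\ a+b+d,\ b+c+d\},\\
\pi_4&=\{a+2b+c+d\}.
\end{aligned}$$

Each block is independent. The points $(1,-1,1,1,1,-1)$ and $(1,-2,1,1,1,1)$ lie in $\bigcap\pi_2$ and $\bigcap\pi_3$, respectively, and on no earlier hyperplane. So every block is transversal to its predecessors.

Modulo a form of $\pi_2$, only its two summands become proportional among the earlier forms. Modulo $a+b+c$, the proportional pairs are $\{a,b+c\}$ and $\{c,a+b\}$. The other two forms of $\pi_3$ behave in the same way. Modulo the last form, the proportional pairs are
$$\{a+b,\ b+c+d\},\qquad\{b+c,\ a+b+d\},\qquad\{b+d,\ a+b+c\}.$$
Thus $\pi$ is an MAT-partition of an arrangement $\mathcal A$ with exponents $(1,2,2,3,3,4)$.

Let $X$ be the line spanned by $(1,0,0,-1,0,0)$, and put $g=a+b+d$. Then
$$\mathcal A_X=\{b,\ c,\ e,\ f,\ b+c,\ b+e,\ c+f,\ g,\ g+b+c\}.$$
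The forms $b,c,e,f,g$ are independent. The only dependent triples are the central triple $\{b,c,b+c\}$ and the three outer triples
$$\{b,e,b+e\},\qquad\{c,f,c+f\},\qquad\{b+c,g,g+b+c\}.$$
This is the graphic arrangement of the $3$-sun, which is not MAT-free by [16]. We check directly that it is not MAT2-free either.

Each initial segment of the displayed list for $\mathcal A_X$ is a localization of an ideal, hence free. The successive values of $\beta$ are $0,0,0,0,1,1,1,0,1$. By (F2), the last hyperplane changes the exponents from $(0,1,1,2,2,2)$ to $(0,1,2,2,2,2)$. It therefore does not raise the largest exponent of the localization, although it raises that of $\mathcal A$.

Every MAT2-step raises the largest exponent by one. An MAT2-construction of $\mathcal A_X$ would thus have exactly two steps, and both would be MAT-steps. In the resulting root poset, the top element of the central triple has height two. It also belongs to an outer triple, and must be the top element there too. Axiom (R3) then gives it height at least three, a contradiction. ∎
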